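\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{theor}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\tT}{\tilde{\mathcal{T}}}
\newcommand{\tV}{\tilde{V}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Coloured polygons and Kashaev's coordinates]
{Coloured polygons and Kashaev's coordinates for flat
$PSL(2,\R)$-connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashaev proved that finitely many charts of Penner type, indexed by ideal
triangulations, cover the moduli space of irreducible flat
$PSL(2,\R)$-connections with parabolic holonomy on a punctured surface. We
give a short proof. Colour each vertex of a fundamental polygon by the fixed
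point of its holonomy. Once every side joins two different colours, at least
three colours must occur, and this is enough to triangulate the polygon. The
one construction gives both the covering and a finite subcovering, and it
uses no flips. The coordinates are then obtained from determinants of vectors
in the plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus $g$ from which a
set $V$ of $s\ge1$ punctures has been deleted, and suppose that
\[
\kappa=2g-2+s\ge1 .
\]
Put $G=PSL(2,\R)$. We describe flat $G$-connections by their holonomy. Thus
$\cH$ is the space of irreducible homomorphisms $\pi_1(\Sigma)\to G$ which
send the loop around each puncture to a parabolic element (the identity does
not count as parabolic), and the moduli space is $\cM=\cH/G$.

A point on an ideal arc is the base of two loops, each of which follows the
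arc to one of its ends, circles the puncture there, and comes back.

\begin{defin}
The arc is \emph{admissible} for $m\in\cM$ if the holonomies of these two
loops have different fixed points in $\R P^1$.
\end{defin}

Write $\Delta_\Sigma$ for the set of ideal triangulations of $\Sigma$,
self-folded triangles being allowed. For $\tau\in\Delta_\Sigma$, let
$\cM_\tau$ consist of those $m$ for which every edge of $\tau$ is admissible.
We prove the following two theorems of Kashaev \cite{Kas}.

\begin{theor}\label{t:1}
The sets $\cM_\tau$ have the following properties.
\begin{description}
\item[(i)] Every point of $\cM$ lies in some $\cM_\tau$.
\item[(ii)] One has $\cM=\bigcup_{\tau\in\Pi}\cM_\tau$ for a finite set
$\Pi\subset\Delta_\Sigma$, which can be chosen with
\[
|\Pi|\le\frac{2^{\kappa+1}-1}{2\kappa+1}\binom{4\kappa}{2\kappa}.
\]
\end{description}
\end{theor}

\begin{theor}\label{t:2}
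There is a principal $\R_{>0}^s$-bundle $\pi\colon\tM\to\cM$ with the
following properties.
\begin{description}
\item[(i)] For every $\tau\in\Delta_\Sigma$, the set $\pi^{-1}(\cM_\tau)$ is
a disjoint union of principal $\R_{>0}^s$-bundles $\cR_\epsilon(\tau)$,
$\epsilon\in\{\pm1\}^{2\kappa}$, and $\cR_\epsilon(\tau)$ is homeomorphic to
$\R_{>0}^{3\kappa}\setminus\psi_{\tau,\epsilon}^{-1}(0)$ for a rational
function $\psi_{\tau,\epsilon}\colon\R_{>0}^{3\kappa}\to\R$.
\item[(ii)] For an integer $k$ with $|k|\le\kappa$, let $\cR_k$ be the union
of the $\cR_\epsilon(\tau)$ over all $\tau$ and all $\epsilon$ with
$\sum_i\epsilon_i=2k$. The sets $\cR_k$ are pairwise disjoint principal
$\R_{>0}^s$-bundles.
\item[(iii)] Both $\cR_\kappa$ and $\cR_{-\kappa}$ are isomorphic, as
principal bundles, to Penner's decorated Teichm\"uller space $\tT$.
\end{description}
\end{theor}

Most of the work in \cite{Kas} goes into Theorem~\ref{t:1}. Part (i) takes
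eight lemmas there. They construct admissible loops, an admissible tree and a
polygon with admissible sides, and then find and propagate an admissible
short diagonal. Part (ii) takes two more lemmas and the connectedness of the
flip graph, and its bound has $2^{3\kappa}$ in place of $2^{\kappa+1}-1$.
Part (i) also follows from a theorem of Allegretti and Bridgeland on framed
local systems \cite[Theorem~1.2]{AB}. They take a triangulation with the
fewest nonadmissible edges and exclude the remaining ones by flips. Beyer and
Muller treat the corresponding question for cluster varieties of unpunctured
surfaces with boundary. They reduce to a polygon \cite[Lemma~7.5]{BM}, where
they examine the pentagons of a minimal triangulation \cite[Section~3]{BM}.

Our proof of Theorem~\ref{t:1} never repairs a triangulation, so it needs no
flips and no analysis of neighbouring triangles. We regard the fixed points
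as colours on the vertices of an arbitrary fundamental polygon. After its
sides have been made admissible, we keep track of one thing only: that three
colours are present. This holds automatically, because the side pairings
generate the fundamental group. It survives the removal of a vertex unless
that vertex has a colour of its own, in which case all diagonals from it are
admissible. Part (ii) is a count of the outcomes of the same construction.

The ingredients have precedents, and our contribution is to see that so few
of them suffice. The plan of cutting $\Sigma$ into a polygon is Kashaev's, as
is the cut-and-paste move that we call a slide \cite[proof of Lemma~6]{Kas}.
The colouring is a framing in the sense of Fock and Goncharov \cite{FG}, and
the two-colour obstruction is condition (D2) of \cite{AB}. When adjacent
vertices have different colours, Lemma~\ref{l:1} is a known exercise in
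induction; see for instance \cite{GA}. For Theorem~\ref{t:2} we replace the
graph connections of \cite{Kas} by the standard description of
$\lambda$-lengths as determinants \cite{FG}; the resulting formulas are
Kashaev's. Beyond elementary hyperbolic geometry we quote two results, both
only in the last section: the connectedness of the flip graph, and Penner's
parametrization of $\tT$.

Section~\ref{s:pre} fixes notation. The two parts of Theorem~\ref{t:1} are
proved in Sections~\ref{s:cover} and~\ref{s:finite}. Section~\ref{s:coord}
proves Theorem~\ref{t:2}, and also verifies the statement made in \cite{Kas}
that each $\cM_\tau$ is dense.

\section{Preliminaries}\label{s:pre}

\subsection{Ideal triangulations}
Fix a complete hyperbolic metric of finite area on $\Sigma$, so that
$\Sigma=\HH^2/\Gamma$ with $\Gamma\cong\pi_1(\Sigma)$, and draw all ideal
arcs as geodesics. Let $\tV\subset\partial\HH^2$ be the set of lifts of
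punctures. For $p\in\tV$, let $\gamma_p$ be the generator of the stabilizer
of $p$ for which the triples $(p,q,\gamma_pq)$, $q\ne p$, run
counterclockwise. An ideal triangulation $\tau$ has $3\kappa$ edges and a set
$F(\tau)$ of $2\kappa$ triangles. It lifts to a tiling $\tilde\tau$ of
$\HH^2$ with vertex set $\tV$, whose dual graph is a tree.

\subsection{Fundamental polygons}
A \emph{fundamental polygon} is an ideal $(2\kappa+2)$-gon $D$, with vertices
in $\tV$, which is a fundamental domain for $\Gamma$. To obtain one, lay out
the triangles of any ideal triangulation along a spanning tree of its dual
graph. The sides of $D$ are paired by elements of $\Gamma$, and these
elements generate $\Gamma$. The sides project to $\kappa+1$ ideal arcs, and
any triangulation of $D$ by diagonals completes these arcs to an ideal
triangulation of $\Sigma$.

Let $p,q,r$ be consecutive vertices of $D$, in either direction, such that
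$pq$ is not paired with $qr$. Cut off the triangle $pqr$ and reattach it, by
the side pairing, along the partner of $pq$. We call this a \emph{slide}. The
result is again a fundamental polygon. Among the $\kappa+1$ arcs, the image
of $pq$ has been replaced by the image of $pr$, and the others are unchanged.

\subsection{Colours}
For $\rho\in\cH$, the \emph{colour} of $p\in\tV$ is the fixed point
$\xi(p)\in\R P^1$ of $\rho(\gamma_p)$. Clearly
\[
\xi(\gamma p)=\rho(\gamma)\xi(p),\qquad\gamma\in\Gamma .
\]
An arc with lift $pq$ is admissible exactly when $\xi(p)\ne\xi(q)$, and we
then call $pq$ admissible too. Since $\xi(p)$ depends continuously on $\rho$,
the sets $\cM_\tau$ are open.

\section{Proof of Theorem~\ref{t:1}(i)}\label{s:cover}

\subsection{Preparation}

\begin{lemma}\label{l:1}
A convex polygon whose vertices carry at least three colours has a
triangulation in which every diagonal joins two different colours.
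\end{lemma}

\begin{proof}
If some colour occurs at just one vertex, as happens for a triangle, draw all
diagonals from that vertex. Otherwise choose consecutive vertices $p,q,r$
with $p$ and $r$ of different colours. They exist because a colouring of
period two has at most two colours. Cut off the triangle $pqr$. No colour is
lost, so we finish by induction on the number of vertices.
\end{proof}

\begin{lemma}\label{l:2}
Let $\rho\in\cH$. Any fundamental polygon can be changed by slides into one
whose sides are all admissible. Such a polygon carries at least three
colours.
\end{lemma}

\begin{proof}
Some side is admissible. Otherwise all vertices have the same colour, which
is then fixed by the side pairings and hence by $\rho(\Gamma)$, contrary to
irreducibility. As long as there is also a nonadmissible side, there are
consecutive vertices $p,q,r$ with
\[
\xi(p)=\xi(q)\ne\xi(r).
\]
The sides $pq$ and $qr$ are not paired, as only one of them is admissible. So
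a slide replaces the nonadmissible arc $pq$ by the admissible arc $pr$. After
at most $\kappa$ slides all sides are admissible.

If there were now only two colours, every side would carry both. The side
pairings, and hence $\rho(\Gamma)$, would preserve this pair of points of
$\R P^1$. But a parabolic element preserves no such pair.
\end{proof}

\subsection{Proof of part (i)}
Given $\rho\in\cH$, apply Lemma~\ref{l:1} to the polygon of Lemma~\ref{l:2}.
Its sides and the chosen diagonals project to an ideal triangulation all of
whose edges are admissible. \qed

\section{Proof of Theorem~\ref{t:1}(ii)}\label{s:finite}

Start from the same fundamental polygon for every $\rho$, and let
$J\ne\emptyset$ be the set of admissible arcs among its $\kappa+1$ arcs. To
choose a slide in Lemma~\ref{l:2} we only need to know which sides are
admissible, and after the slide we know this again. So the final polygon can
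be made to depend on $J$ alone, and at most $2^{\kappa+1}-1$ polygons occur.
Each has $\frac1{2\kappa+1}\binom{4\kappa}{2\kappa}$ triangulations. Let
$\Pi$ consist of their images in $\Sigma$. \qed

\section{Proof of Theorem~\ref{t:2}}\label{s:coord}

The group $G$ acts on $W=(\R^2\setminus\{0\})/\{\pm1\}$. A \emph{decoration}
of a homomorphism $\rho\colon\Gamma\to G$ is a map $v\colon\tV\to W$ with
$v_{\gamma p}=\rho(\gamma)v_p$. If $\rho\in\cH$, then $v_p$ spans the line
$\xi(p)$. Give the set of decorated pairs $(\rho,v)$, $\rho\in\cH$, the
topology of pointwise convergence. Let $\tM$ be its quotient by $G$, and let
$\pi$ forget $v$. An element $h\in\R_{>0}^V$ acts on $\tM$ by multiplying
$v_p$ by $h(P)$, where $P$ is the puncture under $p$.

A parabolic element is represented by a map $w\mapsto w\pm\det(u,w)u$ for a
unique sign and a unique $u\in W$, and $u$ depends on the element
continuously and equivariantly. Applied to the elements $\rho(\gamma_p)$,
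this gives each $\rho\in\cH$ a preferred decoration. Every decoration is
obtained from it by a unique $h$. Hence $\tM\cong\cM\times\R_{>0}^V$ is a
principal bundle, and so is each of its open $\R_{>0}^V$-invariant subsets.

For $p,q,r\in\tV$ put
\[
\lambda_{pq}=|\det(v_p,v_q)|,\qquad
\epsilon_{pqr}=\sgn\bigl(\det(v_p,v_q)\det(v_q,v_r)\det(v_r,v_p)\bigr),
\]
where $\sgn0=0$. These numbers do not depend on the signs of the vectors, and
they are invariant under $G$ and $\Gamma$. So they define $\lambda(e)\ge0$
for each ideal arc $e$, and $\epsilon(t)\in\{0,\pm1\}$ for each ideal
triangle $t$, whose vertices we list counterclockwise. For $\rho\in\cH$, the
arc $e$ is admissible exactly when $\lambda(e)\ne0$, and all sides of $t$ are
admissible exactly when $\epsilon(t)\ne0$. The element $h$ leaves
$\epsilon(t)$ unchanged, and for an arc $e$ with ends $P,Q$ it acts by
\begin{equation}\label{e:act}
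\lambda(e)\mapsto h(P)h(Q)\lambda(e).
\end{equation}

\subsection{Proof of part (i)}
For $(\lambda,\epsilon)\in\R_{>0}^\tau\times\{\pm1\}^{F(\tau)}$ define
\[
\psi_{\tau,\epsilon}(\lambda)=\prod_{P\in V}\phi_P,\qquad
\phi_P=\sum\epsilon(t)\frac{\lambda(c)}{\lambda(a)\lambda(b)} .
\]
The sum runs over the corners of $\tau$ at $P$. Here $t$ is the triangle of
the corner, $a$ and $b$ are the sides that form the corner, and $c$ is the
opposite side.

\begin{propo}\label{p:1}
The functions $(\lambda,\epsilon)$ map $\pi^{-1}(\cM_\tau)$ homeomorphically
onto the subset of $\R_{>0}^\tau\times\{\pm1\}^{F(\tau)}$ where
$\psi_{\tau,\epsilon}(\lambda)\ne0$.
\end{propo}

\begin{proof}
These functions are continuous on $\pi^{-1}(\cM_\tau)$. To invert them, take
any $(\lambda,\epsilon)$, lift it to $\tilde\tau$, and look for the maps
$v\colon\tV\to W$ that realize it. The group $G$ acts simply transitively on
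the pairs in $W^2$ with a given nonzero $|\det|$. So on one fixed edge
$p_0q_0$ we normalize $v_{p_0}=\pm(1,0)$ and
$v_{q_0}=\pm(0,\lambda_{p_0q_0})$. If $v_p$ and $v_q$ are known in a triangle
$pqr$, the data prescribe the pair $(\det(v_q,v_r),\det(v_r,v_p))$ up to a
common sign, and so they determine exactly one $v_r\in W$. Moving outwards
along the dual tree, we find exactly one normalized $v$.

For $\gamma\in\Gamma$ the map $v\circ\gamma$ realizes the same data, so it
equals $\rho(\gamma)v$ for a unique $\rho(\gamma)\in G$. By uniqueness $\rho$
is a homomorphism. Thus the data come from a decorated homomorphism
$(\rho,v)$, which is unique up to $G$ and, once normalized, depends
continuously on $\lambda$. It remains to decide when $\rho\in\cH$.

Fix $p\in\tV$ over $P$, and use $G$ to make $v_p=\pm(1,0)$. For each
neighbour $q$ of $p$ in $\tilde\tau$, write $v_q=\pm\lambda_{pq}(x_q,1)$. For
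any two neighbours $q,r$ the definitions give
\begin{equation}\label{e:corner}
x_r-x_q=\epsilon_{pqr}\frac{\lambda_{qr}}{\lambda_{pq}\lambda_{pr}} .
\end{equation}
Since $\rho(\gamma_p)$ fixes $v_p$, it equals
$\pm\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$, where
$z=x_{\gamma_pq}-x_q$. Summing \eqref{e:corner} over the triangles at $p$
between $q$ and $\gamma_pq$ gives $z=\phi_P$. So all $\rho(\gamma_p)$ are
parabolic if and only if $\psi_{\tau,\epsilon}(\lambda)\ne0$. In that case
$\rho$ is irreducible, because the parabolic elements at the two ends of an
edge fix different lines.
\end{proof}

Let $\cR_\epsilon(\tau)$ be the part of $\pi^{-1}(\cM_\tau)$, possibly empty,
on which the signs are $\epsilon$. It is open and $\R_{>0}^V$-invariant, and
part (i) follows. \qed

\subsection{Proof of part (ii)}
A \emph{flip} replaces an edge that separates two distinct triangles by the
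other diagonal of their quadrilateral. Any two ideal triangulations of
$\Sigma$ are joined by a finite sequence of flips \cite{Hat}.

Fix a point of $\tM$. For every $\tau\in\Delta_\Sigma$, admissible or not,
put
\[
K=\frac12\sum_{t\in F(\tau)}\epsilon(t).
\]
We claim that $K$ does not depend on $\tau$. Consider a flip whose
quadrilateral lifts to $p_1p_2p_3p_4$, listed counterclockwise, and
abbreviate $\epsilon_{p_ip_jp_l}$ to $\epsilon_{ijl}$. After applying an
element of $G$, each $v_{p_i}$ is proportional to a vector $(y_i,1)$. Then
\[
\epsilon_{ijl}=\sgn(y_j-y_i)+\sgn(y_l-y_j)+\sgn(y_i-y_l),
\]
because both sides are alternating in $y_i,y_j,y_l$ and equal $1$ when
$y_i<y_j<y_l$. Therefore
$\epsilon_{123}+\epsilon_{134}=\epsilon_{124}+\epsilon_{234}$, which proves
the claim.

So $K$ is a function on $\tM$. (It is the relative Euler class, see
\cite{Yang}, but we do not use this.) It equals $k$ on $\cR_k$, so the sets
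$\cR_k$ are disjoint. They are open and $\R_{>0}^V$-invariant, hence
principal bundles. \qed

\subsection{Proof of part (iii)}
Fix any $\tau$. On $\cR_{\pm\kappa}$ the $2\kappa$ numbers $\epsilon(t)$,
$t\in F(\tau)$, add up to $\pm2\kappa$. Hence they are all equal to $\pm1$,
and $\cR_{\pm\kappa}=\cR_{\pm(1,\dots,1)}(\tau)$. For constant signs no
$\phi_P$ vanishes. By Proposition~\ref{p:1}, $\lambda$ is therefore a
homeomorphism $\cR_{\pm\kappa}\to\R_{>0}^\tau$, under which $\R_{>0}^V$ acts
by \eqref{e:act}.

Penner's theorem \cite[Theorem~3.1]{Pen} says that the $\lambda$-lengths of
the edges of $\tau$ give a homeomorphism $\tT\to\R_{>0}^\tau$. Up to a fixed
factor, the $\lambda$-length of an edge is $\exp(\delta/2)$, where $\delta$
is its signed length between the horocycles. So the structure group of $\tT$,
which moves the horocycle at $P$ towards the cusp by $2\log h(P)$, also acts
by \eqref{e:act}. The resulting homeomorphism $\cR_{\pm\kappa}\to\tT$ is
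equivariant, and is thus an isomorphism of principal bundles. \qed

\subsection{Density of the charts}
The following fact was not needed above.

\begin{propo}
Each $\cM_\tau$ is dense in $\cM$.
\end{propo}

\begin{proof}
By Theorem~\ref{t:1}(i) and the connectedness of the flip graph, it is enough
to show that $\cM_\tau\subset\overline{\cM_{\tau'}}$ whenever $\tau'$ is a
flip of $\tau$. Let the flip replace $e$, lifted to $p_1p_3$, by $e'$, lifted
to $p_2p_4$. Let $a,b,c,d\in\tau$ be the images of
$p_1p_2,p_2p_3,p_3p_4,p_4p_1$. Formula \eqref{e:corner} at $p_1$ gives the
signed Ptolemy relation
\[
\epsilon_{124}\lambda(e)\lambda(e')
=\epsilon_{123}\lambda(b)\lambda(d)+\epsilon_{134}\lambda(a)\lambda(c).
\]
On $\cR_\epsilon(\tau)$ the right side is a polynomial in the coordinates.
Unless it is the zero polynomial, $e'$ is admissible on a dense subset of
$\cR_\epsilon(\tau)$, as required.

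If it is the zero polynomial, then $\epsilon_{123}=-\epsilon_{134}$, and
either $a=d$, $b=c$ or $a=b$, $c=d$. The corners at the puncture $P$ under
$p_1$ are the two corners at $p_1$ in the first case, and the four corners at
$p_1$ and $p_3$ in the second. In both cases their terms in $\phi_P$ cancel
in pairs, so $\cR_\epsilon(\tau)$ is empty.
\end{proof}

\end{document}
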